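\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\iv}{^{-1}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\idle}{\mathsf{idle}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{A Short Proof of the Sapir--Birget--Rips Theorem\\
on Isoperimetric and Isodiametric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sapir, Birget and Rips proved that if $T$ is the time function of a
nondeterministic Turing machine and $T^4$ is superadditive, then some finitely
presented group has Dehn function $T^4$ and smallest isodiametric function $T^3$,
and the language of the machine reduces to its word problem in linear time.
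We give a short self-contained proof of this theorem. The Turing machine is
simulated by one $S$-machine with nine types of rules. The group is obtained from a
right-angled Artin group by adding two generators. The upper bounds come from
Dehn's algorithm, and the lower bounds from a calculation with isometries of the
plane. The only results we quote are the lemmas of Britton and Greendlinger.
\end{abstract}

\tableofcontents

\section{Preliminaries}

Let $G$ be given by a finite presentation, and let $V$ be a word equal to 1 in $G$.
A {\em filling} of $V$ is an equality
$$V=\prod_{i=1}^N U_iR_i^{\pm1}U_i\iv$$
in the free group, where the $R_i$ are defining relators. Its {\em area} is $N$ and its
{\em radius} is $\max|U_i|$. The {\em Dehn function} (resp.\ the {\em smallest
isodiametric function}) takes $n$ to the least number $d$ such that every such $V$
of length $\le n$ has a filling of area (resp.\ radius) $\le d$.

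We write $f\preceq g$ if $f(n)\le Cg(Cn)+Cn+C$ for some constant $C$. Functions
that bound each other in this sense are {\em equivalent}. Up to equivalence, the
two functions above depend only on $G$, and they can equally be defined by areas
and diameters of van Kampen diagrams (see \cite[Section 1]{SBR}).

Our Turing machines may have several tapes and need not be deterministic. If a
machine accepts a word $u$, let $T_u$ be the least number of configurations in a
computation accepting $u$. The {\em time function} $T(n)$ is the maximum of $T_u$
over accepted words of length $\le n$, or 0 if there are none. A function $f$ is
{\em superadditive} if $f(m+n)\ge f(m)+f(n)$ for all $m,n$.

The next three theorems are due to Sapir, Birget and Rips \cite{SBR}, and we keep
their numbering.

\begin{theo}\label{easy}
For every finitely presented group there is a Turing machine whose time function is
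equivalent to the Dehn function of the group.
\end{theo}

\begin{theo}\label{classes}
Consider functions $\succeq n^4$ up to equivalence. Among them, every superadditive
fourth power of a time function is the Dehn function of a finitely presented group,
and every such Dehn function is a time function.
\end{theo}

Theorem \ref{easy} is elementary. Theorem \ref{classes} follows from it and from the
main theorem, to which almost all of \cite{SBR} is devoted.

\begin{theo}\label{main}
Suppose that a Turing machine $M$ accepts $L\subseteq X^+$, that $T$ is its time
function, and that $T^4$ is superadditive. Then there is a finitely presented group $G$
whose Dehn function is equivalent to $T^4$ and whose smallest isodiametric function is
equivalent to $T^3$. Moreover there is an injective map $K$ from $X^+$ to the
nonempty group words in the generators of $G$ such that
\begin{enumerate}
\item $|K(u)|$ lies between two positive constant multiples of $|u|$;
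\item $K(u)=1$ in $G$ exactly when $u\in L$;
\item a deterministic Turing machine computes $K$ in linear time.
\end{enumerate}
\end{theo}

Our purpose is to give a short proof of Theorem \ref{main}. There are three
difficulties.

The first is that a machine simulated by a group can run backwards and can write
negative letters. In Section \ref{turing} we express the condition $u\in L$ by one
equation in a product of free groups, whose unknown is a {\em positive} word. In
Section \ref{smach} we build an $S$-machine which produces candidates for this word
by operations that do not change the signs of letters. So the machine never has to
test a word for positivity.

The second is to fill all words equal to 1, and not just those which come from
computations. Our group has the form
$$G=\langle\, P,s,t \mid [A,s]=[B,t]=(ts)^5=1\,\rangle,$$
where $P$ is a right-angled Artin group and $A,B$ are free subgroups of $P$
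(Sections \ref{pres} and \ref{discs}). The relations between the $P$-conjugates of $s$
and $t$ satisfy a small cancellation condition. Dehn's algorithm, applied to these
conjugates, gives both upper bounds (Section \ref{upper}).

The third is to show that no filling is much cheaper than a computation. In Section
\ref{lower} we attach isometries of the plane to the edges of a graph, so that each
relator gives a short translation and $K(u)$ gives a long one. Section \ref{end} puts
the pieces together.

Throughout, $O(\cdot)$ denotes an upper bound. The letter $C$ denotes a positive
integer which may change from one statement to another. All constants depend only on
the machine or presentation under discussion.

\section{History}

The proof in \cite{SBR} assembles its simulating machine from eleven auxiliary
$S$-machines. It then studies bands, sectors and discs in van Kampen diagrams, and cuts
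a general diagram into pieces by the ``snowman'' decomposition. A long colouring
argument bounds the total size of the discs.

The later work known to us aims at sharper estimates. Ol'shanskii \cite{Ol} realized
Dehn functions between $n^2$ and $n^4$, starting from the simulation of \cite{SBR} and
adding mixtures, shafts and designs to the geometry. These methods are developed
further in \cite{Wa,GW}. Chornomaz and Wagner \cite{CW} found a much faster simulation
and combined it with the group and the estimates of \cite{SBR}. We do not recover these
sharper results, and we use no lemma from any of these papers.

Several of our ingredients are borrowed. $S$-machines were invented by Sapir; ours are
a variant in which the tapes commute. From \cite{SBR} we also take the ideas of guessing
the history of a computation in advance, of making the hub relation long so that small
cancellation applies, and of adding up the areas of discs by superadditivity. Two
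letters which centralize two subgroups occur already in the Boone--Britton group
\cite[Chapter 12]{Ro}. The semidirect product in Section \ref{upper} is analogous to
those which Cornulier \cite{Co} uses to study presentations of wreath products.

The marker $\#$ in Lemma \ref{cert} is adapted from Kambites' simulation of a stack by a
free group \cite{Ka}; its linear cost is noted in \cite{SDS}. The graph in Lemma
\ref{mix} is a bireversible automaton of the kind studied by Bondarenko, D'Angeli and
Rodaro \cite{BDR} and, in terms of power series, by Skipper and Steinberg \cite{SS}. The
action of such automata on group words goes back to \cite{MNS}. Section \ref{lower} is
a twisted form of the method of bounding area by cocycles; see Gersten \cite{Ge}.

\section{Turing Machines}\label{turing}

For completeness we begin with Theorem \ref{easy}, which is not used later. The
machine is essentially the one in \cite{SBR}.

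\medskip
{\bf Proof of Theorem \ref{easy}.} The machine has two stacks. It puts the input $V$ on
the first, with the first letter on top. It may replace the top letter $z$ of this stack
by a word $U$ if $zU\iv$ is a cyclic shift of a relator or its inverse. It may also move
$z$ to the second stack, which is kept freely reduced. It accepts when both stacks are
empty. An accepting run with $N$ replacements gives a filling of area $N$.

Conversely, take a van Kampen diagram for $V$ with $N$ cells. Remove the cells one by
one, each together with one edge that it shares with the current boundary. What remains
is a tree. So $N$ replacements of single letters turn $V$ into a freely trivial word, of
length $O(|V|+N)$. Replacements of single letters can be made in order from left to right.
Hence the machine accepts $V$ in time $O(|V|+N)$. $\Box$

\medskip
Now fix $M$, $L$ and $T$ as in Theorem \ref{main}. We write $F(Y)$ for the free group on
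$Y$ and identify its elements with reduced words. A word is {\em positive} if it contains
no inverse letters (the empty word is positive). It is {\em monotone} if it or its inverse
is positive. Its {\em degree}, denoted by $\deg$, is the sum of its exponents.

A {\em stack machine} has a finite alphabet $\Gamma\supseteq X$, $k$ stacks holding
positive words in $\Gamma$, and finitely many commands. A command names some of the stacks
and gives for each of them a letter $b$ and a positive word $U$. It is applicable if every
named stack ends with its letter $b$, and it replaces these letters by the words $U$. A run
is accepting if it empties all the stacks.

We turn $M$ into a stack machine in the usual way. The first stack holds the input. Each
tape of $M$ is cut at the head into two stacks, with end markers at the bottom. One more
stack holds a single letter and serves as the finite control. The machine removes one or
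more letters from the first stack, arranges them as an input of $M$, and never names the
first stack again. Then it imitates $M$ step by step. If $M$ accepts, it erases the other
stacks, the control last.

Put $\Pi=F(\Gamma\cup\{\#\})^k$, where $\#$ is a new letter, and regard $F(X)$ as a
subgroup of the first factor. On the input $u\in X^*$, the initial contents of the stacks
form an element $ug_0\in\Pi$. Here $g_0\ne1$ is a fixed tuple of positive words whose first
entry is empty. An accepting run exists if and only if $u\in L$. The length of the shortest
one is at least $T_u$ and is $O(T_u+|u|)$.

\begin{lm}\label{cert} {\rm(}Acceptance is an equation with a positive unknown.{\rm)}
There are a finite alphabet $\Delta$ of odd cardinality and a homomorphism
$\phi:F(\Delta)\to\Pi$ with these properties.
\begin{enumerate}
\item[(i)] If $u\in L$, then $ug_0\phi(h)=1$ for some positive $h$ of length $O(T_u+|u|)$.
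\item[(ii)] If $u\in F(X)$, $h$ is monotone and $ug_0\phi(h)=1$, then $u\in L$, $h$ is
positive and $|h|\ge T_u$.
\end{enumerate}
\end{lm}

{\bf Proof.} Put into $\Delta$ one letter for each command. Its image has the entry
$b\iv\#U$ for each stack named by the command, and 1 elsewhere. Put in also one letter for
each stack. Its image has the entry $\#\iv$ for that stack, and 1 elsewhere. Duplicate a
letter if necessary to make $|\Delta|$ odd.

(i) Follow a shortest accepting run, deleting a marker $\#$ whenever it comes to the end of
a stack. Each command creates at most $k$ markers.

(ii) Call a reduced word {\em tame} if it has no subword $\#\iv b$ with $b\in\Gamma$. Let $V$
be tame. Multiplication by $\#\iv$ on the right either deletes a final $\#$ or appends a
negative letter. The reduced form of $V\cdot b\iv\#U$ is $V'\#U$ if $V$ is the word $V'b$,
since $V'$ cannot end with $\#\iv$. Otherwise it is $Vb\iv\#U$. In all cases the result is
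tame, and {\em no negative letter of $V$ is cancelled}.

Suppose that $h$ is positive. The entries of $ug_0$ are tame. Multiply by the images of the
letters of $h$ one at a time. Since we end with empty words, no negative letter is ever
present. So $u$ is positive, and each command finds its letters $b$ at the ends of the
stacks. Ignoring the markers, we get an accepting run on $u$ of length at most $|h|$.

Suppose that $h\iv$ is positive, and multiply in the same way starting from empty words.
We see that each entry of $\phi(h\iv)$ is empty or contains a negative letter. This is
impossible, because $\phi(h\iv)=ug_0$ has a nonempty positive entry. $\Box$

\section{$S$-machines}\label{smach}

Let $Y$ be a finite set partitioned into subsets $Y_i$, and let $Q$ be the direct product of
the groups $F(Y_i)$. Elements of $Q$ are called {\em configurations}. The {\em size} $|c|$ of
a configuration is the sum of the lengths of its entries. An {\em $S$-machine} is a finite set
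$\Theta$ of {\em rules}. A rule $\theta$ consists of a subset $Y_\theta\subseteq Y$ and two
elements $l_\theta,r_\theta\in Q$, and it allows the {\em steps}
$$d\,l_\theta\longrightarrow d\,r_\theta,\qquad d\in\langle Y_\theta\rangle .$$
The {\em width} of this step is $|d|$. The inverse rule $\theta\iv$, in which $l_\theta$ and
$r_\theta$ are interchanged, is always allowed too.

A {\em computation} is a sequence of consecutive steps. Its {\em history} is the word in
$\Theta^{\pm1}$ formed by the rules used, and its {\em time} is the length of the history. Its
{\em space} is the largest size of its configurations, and its {\em area} is the sum of the
widths of its steps. A computation from $c$ to $1$ is {\em accepting}, and then $c$ is
{\em accepted}. Any computation can be run backwards.

We need one auxiliary graph. Write $\Delta=\{a_i\mid i\in\Z/m\}$, where $m$ is odd. Let
$\Lambda$ have the vertex set $\Z/m$ and one edge from $i$ to $j$ for every pair $(i,j)$. This
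edge has the {\em input label} $a_{j-i}$ and the {\em output label} $a_{j+i}$. An edge traversed
backwards has the inverse labels. Each of the two labellings makes $\Lambda$ a covering of the
bouquet of $m$ circles. Thus a reduced word is the input label of exactly one path with a given
initial (or terminal) vertex, the output label of that path is reduced, and the same holds with
input and output interchanged.

Write $h\Rightarrow h'$ if some reduced path has input label $h$ and output label $h'$. Then $h$
and $h'$ have the same sequence of exponents $\pm1$. Also $a_0^n\Rightarrow a_0^n$.

\begin{lm}\label{mix} {\rm(}Monotone words can be turned into powers of $a_0$.{\rm)}
If $h$ is monotone of degree $n$, then there is a chain
$h\Rightarrow\dots\Rightarrow a_0^n$ with $|n|$ arrows.
\end{lm}

{\bf Proof.} Inverting all paths if necessary, we may assume that $n>0$. Encode a positive word
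$a_{f_0}\dots a_{f_{n-1}}$ by the element $f=\sum f_\nu\xi^\nu$ of the ring $(\Z/m)[\xi]/(\xi^n)$.
The positive path with vertices $i,j_0,\dots,j_{n-1}$ has input label $(1-\xi)J-i$ and output label
$(1+\xi)J+i$, where $J=\sum j_\nu\xi^\nu$. Hence for every $i\in\Z/m$
$$f\Rightarrow \mu f+i(\mu+1),\qquad\text{where }\mu=\frac{1+\xi}{1-\xi}.$$
With $n$ arrows we can therefore reach $\mu^nf+(\mu+1)\sum_{\nu<n}i_\nu\mu^\nu$ for any
coefficients $i_\nu$. Since $m$ is odd, $\mu+1=2/(1-\xi)$ is a unit, and $\mu-1$ is $\xi$ times
this unit. So the elements $(\mu-1)^\nu$ with $0\le\nu<n$ span the ring over $\Z/m$, and hence so
do the elements $\mu^\nu$. Thus we can reach 0, which encodes $a_0^n$. $\Box$

\medskip
A configuration of our $S$-machine $\sss$ consists of a {\em state} and six {\em registers}
$$g\in\Pi,\qquad v,w\in F(\Delta),\qquad x,y,e\in\Z .$$
The state is one more integer. We use the value $\idle=0$ and distinct nonzero values $\test$ and
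$q_i$ ($i\in\Z/m$). Thus $Q\cong\Pi\times F(\Delta)^2\times\Z^4$ is a product of free groups. Formally
we store $w\iv$ in place of $w$, so that rules multiply $w$ on the left. An element $g\in\Pi$ is also
regarded as the idle configuration whose other registers are trivial.

The rules are listed below; $a$ runs over $\Delta$, and $i,j$ run over $\Z/m$. The state and the
conditions in each line define a coset $\langle Y_\theta\rangle l_\theta$, and the action is
multiplication by a fixed element. So these are rules in our sense.
$$
\begin{array}{llll}
 & \text{state} & \text{conditions} & \text{action}\\[3pt]
(1) & \idle\to\idle & & (v,w)\to(va,\ a\iv w)\\
(2) & \idle\to q_i & v=1 & (x,y)\to(x+1,\ y-1)\\
(3) & q_i\to q_j & & (v,w)\to(va_{j+i},\ a_{j-i}\iv w)\\
(4) & q_i\to\idle & w=1 & \\[5pt]
(5) & \idle\to\test & v=1,\ g\in F(X)g_0 & \\
(6) & \test\to\test & & (g,v,w)\to(g\phi(a),\ va,\ a\iv w)\\
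(7) & \test\to\idle & w=1,\ g=1 & \\[5pt]
(8) & \idle\to\idle & v=1,\ y=0,\ e=0 & e\to1\\
(9) & \idle\to\idle & v=1,\ x=0,\ e=1,\ w\in\langle a_0\rangle & (e,w,y)\to(0,\ a_0w,\ y+1)
\end{array}
$$

One should think of $v$ and $w$ as the parts of a tape to the left and to the right of a head. Rules
(1)--(4) rewrite the tape along paths of $\Lambda$, and count the passes in $x$. Rules (5)--(7) check
the equation of Lemma \ref{cert}. Rules (8) and (9) lengthen the tape. They demand $y=0$ and $x=0$
in turn, and this is what makes the time cubic.

We define the {\em word} of a configuration. In the states $\idle$ and $\test$ it is the reduced form
of $vw$. In the state $q_i$, let $p_1$ be the path in $\Lambda$ which ends at $i$ and has output label
$v$, and let $p_2$ be the path which starts at $i$ and has input label $w$. The word is the reduced
input label of $p_1p_2$. In all cases its degree is $\deg v+\deg w$. A configuration is {\em regular}
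if its state is one of those listed, $e\in\{0,1\}$, and its word is monotone of degree $x+y$. Its
{\em level} is then $2(x+y)+e$.

\begin{lm}\label{regular}
All rules and their inverses preserve regularity, so accepted configurations are regular. Rules
(8) and (9) raise the level by 1, and rules (1)--(7) do not change it.
\end{lm}

{\bf Proof.} Rule (3) multiplies $p_1$ on the right by the edge from $i$ to $j$, and $p_2$ on the left
by the inverse of this edge. So it does not change the word. Rule (4) changes the word $h$ to a word
$h'$ with $h\Rightarrow h'$. Rule (9) changes $a_0^n$ to $a_0^{n+1}$ and adds 1 to $x+y$. No other rule
changes the word or $x+y$. Finally, the configuration 1 is regular. $\Box$

\begin{lm}\label{reset} {\rm(}All registers except $g$ can be cleared.{\rm)}
Let $c$ be a regular configuration of size $\le r$, $r\ge1$, whose state is not $\test$ and whose first
register is $g$. Then a computation of time $O(r^3)$ and space $O(r)$ takes $c$ to the configuration $g$.
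\end{lm}

{\bf Proof.} If the state is $q_i$, empty $w$ by rules $(3)^{\pm1}$ and apply (4). In the idle state,
empty $v$ by rules $(1)^{\pm1}$. After these $O(r)$ steps, $w$ is monotone of degree $n=x+y$, and
$|n|\le r$.

If $w\Rightarrow w'$, we can perform a {\em round}: apply (2), move the head to the right end by rules
$(3)^{\pm1}$, apply (4), and move the head back by rules $(1)^{\pm1}$. A round takes $2|n|+2$ steps,
replaces $w$ by $w'$ and adds $(1,-1)$ to $(x,y)$. By Lemma \ref{mix}, $|n|$ rounds give $w=a_0^n$. From
now on we use only rounds with $w'=w$ and their inverses. They let us make either $x$ or $y$ zero.

To raise the level by 1, make $y=0$ and apply (8) if $e=0$; make $x=0$ and apply (9) if $e=1$. To lower
it by 1, make $y=0$ and apply $(8)\iv$ if $e=1$; make $x=0$ and apply $(9)\iv$ if $e=0$. In this way move
the level monotonically to 0, and then make $x=0$. We have reached the configuration $g$. All sizes stay
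$O(r)$. There are $O(r)$ changes of level, each needs $O(r)$ rounds, and a round has $O(r)$ steps. $\Box$

\begin{prop}\label{machine} {\rm(}$\sss$ simulates $M$.{\rm)}
\begin{enumerate}
\item For $u\in X^+$, the configuration $ug_0$ is accepted if and only if $u\in L$.
\item Every accepted configuration of size $r\ge1$ has an accepting computation of time $O(\rho^3)$ and
space $O(\rho)$, where $\rho=r+T(Cr)$.
\item For $u\in L$, every accepting computation of $ug_0$ has time at least $T_u^3/C-C$ and area at
least $T_u^4/C-C$.
\end{enumerate}
\end{prop}

{\bf Proof.} While the machine stays in the state $\test$, it uses only rules $(6)^{\pm1}$. Their
combined effect is
\begin{equation}\tag{$*$}
(g,v,w)\longrightarrow(g\phi(h),\ vh,\ h\iv w)\qquad\text{for some }h\in F(\Delta).
\end{equation}
A visit to this state begins with (5) or $(7)\iv$ and ends with $(5)\iv$ or (7). If it begins with (5)
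and ends with $(5)\iv$, then $v=vh=1$, so $h=1$. Likewise $h=1$ if it begins with $(7)\iv$ and ends
with (7).

Consider an accepting computation which starts outside the state $\test$ with $g\ne1$. The register $g$
changes only during visits; take the first visit whose net effect changes it. It cannot begin with
$(7)\iv$, which needs $g=1$. So it begins with (5) and ends with (7). Therefore $g=ug_0$ with
$u\in F(X)$, and $ug_0\phi(h)=1$, where $h$ is the word of the configuration at the start of the visit.
This word is monotone by Lemma \ref{regular}. By Lemma \ref{cert}(ii),
\begin{equation}\tag{$**$}
g=ug_0\ \text{ with }u\in L,\text{ and the computation reaches a level }\ge2T_u .
\end{equation}

1. The ``only if'' part follows from $(**)$. Let $u\in L$, and take $h$ from Lemma \ref{cert}(i). The idle
configurations
$$(g,v,w,x,y,e)=(ug_0,1,h,0,|h|,0)\quad\text{and}\quad(1,h,1,0,|h|,0)$$
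are regular. Rule (5), then $|h|$ rules (6), and then (7) take the first to the second. Lemma \ref{reset}
connects the first with $ug_0$ and the second with 1. So $ug_0$ is accepted in time $O((T_u+|u|)^3)$ and
space $O(T_u+|u|)$.

2. If the state is $\test$, an accepting computation must leave it. At that moment $vh=1$ or $h\iv w=1$ in
$(*)$, so $|h|\le r$. Thus at most $r+1$ steps lead to an accepted configuration of size $O(r)$ in another
state. By Lemma \ref{reset} we pass to an accepted configuration $g\in\Pi$ with $|g|\le Cr$. By $(**)$, either
$g=1$ or $g=ug_0$ with $u\in L$. In the latter case we finish as in part 1.

3. The level starts at 0 and, by $(**)$, reaches $2T_u$. Fix $\ell$ with $1\le\ell<T_u$. Consider the first step
from level $2\ell$ to $2\ell+1$, and the last step before it from level $2\ell-1$ to $2\ell$. They use rules (8)
and (9) respectively. The subcomputation between them stays on level $2\ell$. So it uses only rules (1)--(7) and
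their inverses, and throughout it $x+y=\deg v+\deg w=\ell$. It begins and ends in the idle state with $v=1$. At the
beginning $x=0$, and at the end $x=\ell$. Put
$$\lambda=\begin{cases}2\ell x-\deg v&\text{in the states $\idle$ and $\test$,}\\
2\ell(x-1)+\deg v&\text{in the states $q_i$.}\end{cases}$$
Rules (2), (4), (5), (7) preserve $\lambda$, since $\deg v=0$ in (2) and $\deg v=\ell$ in (4). Rules (1), (3), (6)
change it by 1. As $\lambda$ goes from 0 to $2\ell^2$, the subcomputation has at least $2\ell^2$ steps. Its
configurations have size at least $|x|+|y|\ge\ell$, so its steps have width at least $\ell-O(1)$. These
subcomputations are disjoint for different $\ell$. It remains to sum over $\ell$. $\Box$

\section{The Group Presentation}\label{pres}

In Sections \ref{pres}--\ref{lower} the $S$-machine is arbitrary, and we no longer need the names of the
registers. When a configuration is used as a word, we write its reduced entries one after another in a fixed
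order. For $\theta\in\Theta^{\pm1}$ put $\hat\theta=l_\theta\iv\theta\,r_\theta$. The group $G$ is generated by
$Y\cup\Theta\cup\{s,t\}$ and has three kinds of defining relators. Here $[U,V]=UVU\iv V\iv$.

\medskip
{\bf 1. Auxiliary relators.} These are $[y,y']$ for $y,y'$ in different parts $Y_i$, and $[\theta,y]$ for
$\theta\in\Theta$, $y\in Y_\theta$.

{\bf 2. Transition relators.} These are $[\hat\theta,s]$ and $[\theta,t]$ for $\theta\in\Theta$.

{\bf 3. The hub.} This is $(ts)^5$.

\medskip
Let $P$ be the group with generators $Y\cup\Theta$ and the auxiliary relators. Killing $s$ and $t$ gives a
retraction $G\to P$. Killing $\Theta$ gives a retraction $\pi:P\to Q$. Killing $Y$ gives a retraction $\tau$ of
$P$ onto the free group $B=F(\Theta)$. The map $\theta\mapsto\hat\theta$ extends to a homomorphism
$H\mapsto\hat H$ from $B$ to $P$, and $\tau(\hat H)=H$. Let $A$ be its image. If a rule
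$\theta\in\Theta^{\pm1}$ takes $c=dl_\theta$ to $c'=dr_\theta$, then in $P$
\begin{equation}\label{step}
c\,\hat\theta=d\,\theta\,r_\theta=\theta\,d\,r_\theta=\theta\,c'. \tag{$\dagger$}
\end{equation}

The group $P$ is a multiple HNN extension of $Q$ with stable letters $\Theta$. A {\em pinch} is a word
$\theta^{\pm1}U\theta^{\mp1}$, where $U$ is a word in $Y^{\pm1}$ representing an element of
$\langle Y_\theta\rangle$. For $p\in P$ let $|p|_\Theta$ be the least number of stable letters in a word
representing $p$. We use Britton's lemma in the following form \cite[Section IV.2]{LS}: {\em a word without
pinches which represents $p$ has exactly $|p|_\Theta$ stable letters.}

A {\em derivation} is a sequence of words, each obtained from the previous one either by inserting or deleting a
pair of mutually inverse letters, or by {\em applying a relator}. The latter means replacing a subword $U$ by $V$,
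where $UV\iv$ is a cyclic shift of a relator or its inverse. The {\em cost} of a derivation is the number of relators
applied, and its {\em breadth} is the greatest length of its words. A derivation of cost $N$ and breadth $n$ from $V$ to
the empty word gives a filling of $V$ of area $N$ and radius $n+O(1)$.

\begin{lm}\label{quad}
(i) A word of length $n$ which equals 1 in $P$ can be deleted by a derivation of cost $\le n^2$ and breadth $n$.

(ii) Let $p,p'$ be words of length $\le n$ in the generators of $P$. If $pA=p'A$, then $ps^{\pm1}p\iv$ and
$p's^{\pm1}(p')\iv$ are joined by a derivation of cost $O(n^2)$ and breadth $O(n)$. The same holds with $B$ and $t$ in
place of $A$ and $s$.
\end{lm}

{\bf Proof.} (i) It is enough to find, in a nonempty word equal to 1, two letters $z,z\iv$ separated only by letters which
commute with $z$ by a defining relator. If the word has no stable letters, they exist because $Q$ is a product of free
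groups. Otherwise there is a pinch $\theta^{\pm1}U\theta^{\mp1}$. If the letters of $U$ from some $Y_i^{\pm1}$ form an
unreduced word, we find such a pair in $U$. If not, all letters of $U$ lie in $Y_\theta^{\pm1}$, and we take $z=\theta^{\pm1}$.

(ii) We have $p'=p\hat H$ in $P$, where $H=\tau(p\iv p')$ has length $\le2n$. Replace $p'$ by $p\hat H$ using (i), and
move $s^{\pm1}$ through $\hat H$. For $B$ and $t$ use $H$ in place of $\hat H$. $\Box$

\begin{lm}\label{britton}
Let $c\in Q$, and let $H\in B$ be a reduced word. Write $H=H_1H_2$, where $H_1$ is the longest prefix which is the history
of a computation starting at $c$. Let $c'$ be the end of this computation. Then
$$c\hat H=H_1c'\hat H_2,\qquad\text{and}\qquad |b\,c'\hat H_2|_\Theta=|b|+|H_2|\quad\text{for all }b\in B.$$
In particular, $cA\cap B$ is the set of reduced histories of accepting computations of $c$.
\end{lm}

{\bf Proof.} The first equality follows from (\ref{step}). Since $b$ and $H_2$ are reduced, a pinch in $bc'\hat H_2$ could
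only be $\theta\iv c'l_\theta\iv\theta$, where $\theta\in\Theta^{\pm1}$ is the first letter of $H_2$. But then
$c'\in\langle Y_\theta\rangle l_\theta$, contrary to the choice of $H_1$. This gives the second equality.

If $H$ is an accepting history, then $H=c\hat H\in cA\cap B$. Conversely, if $c\hat H\in B$, then $bc'\hat H_2=1$ for some
$b\in B$. Hence $b$ and $H_2$ are empty and $c'=1$. So $H$ is an accepting history and $c\hat H=H$. $\Box$

\medskip
For $p,p'\in P$ put
$$\dist(p,p')=|p\iv p'|_\Theta+|\pi(p\iv p')| .$$
This is a metric on $P$, and it does not exceed the word metric. The next lemma is the reason why the discs in our fillings
have linear total size.

\begin{lm}\label{detour}
Suppose that the coset $pB=p''B$ meets the coset $p'A$. Then $p'A=p\,b\,cA$ for some $b\in B$ with $|b|\le\dist(p,p')$ and
some accepted configuration $c$ with
$$|c|\le C\bigl(\dist(p,p')+\dist(p',p'')-\dist(p,p'')\bigr).$$
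\end{lm}

{\bf Proof.} We have $p\iv p'\in BA$. Apply Lemma \ref{britton}, with the initial configuration 1, to the factor from $A$. We get
$$p\iv p'=b\,c\hat H_2,\qquad (p'')\iv p'=b''c\hat H_2$$
with $b,b''\in B$, where $c$ can be reached from 1 and so is accepted. Put $\sigma=|H_2|+|c\,\pi(\hat H_2)|$. By the same lemma,
$\dist(p,p')=|b|+\sigma$ and $\dist(p'',p')=|b''|+\sigma$. Also $p\iv p''=b(b'')\iv$, so $\dist(p,p'')\le|b|+|b''|$. Thus the
expression in parentheses is at least $2\sigma$. Finally $|c|\le|c\,\pi(\hat H_2)|+|\pi(\hat H_2)|\le C\sigma$. $\Box$

\section{Computational Discs}\label{discs}

For a configuration $c$ put
$$W(c)=(t\,c\,s\,c\iv)^5 .$$
The word $W(1)$ is the hub. The following derivation plays the role of the computational discs of \cite{SBR}.

\begin{lm}\label{disc}
If $c\ne1$ has an accepting computation of time $N$ and space $S$, then $W(c)$ can be deleted by a derivation of cost $O(NS)$ and
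breadth $O(N+S)$.
\end{lm}

{\bf Proof.} Let $\theta$ take $c$ to $c'$. In (\ref{step}) a bounded number of letters are moved, each through $O(S)$ others, so
(\ref{step}) costs $O(S)$. Using also the transition relators, we get
$$csc\iv\to c\hat\theta s\hat\theta\iv c\iv\to\theta\,c's(c')\iv\theta\iv,\qquad t\to\theta t\theta\iv .$$
So $W(c)$ turns into $\theta W(c')\theta\iv$ at cost $O(S)$. Repeating this along the history $H$, we reach $H(ts)^5H\iv$, and we
apply the hub. $\Box$

\section{The Upper Bound}\label{upper}

Let $R$ be the group whose generators are the elements of the disjoint union $P/A\sqcup P/B$, with a relator $(\beta\alpha)^5$ for
every pair of cosets $\alpha\in P/A$, $\beta\in P/B$ which meet. The group $P$ acts on $R$ by left translation of cosets. There is a
homomorphism
$$G\to R\rtimes P$$
which is the identity on $P$ and takes $s$ and $t$ to the generators $A$ and $B$. Indeed, $\hat\theta$ fixes the coset $A$, $\theta$
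fixes the coset $B$, and these cosets meet.

Greendlinger's lemma \cite[Theorem V.4.4]{LS} says that {\em if a symmetrized set of cyclically reduced relators satisfies
$C'(\lambda)$ with $\lambda\le1/6$, then every nonempty reduced word equal to 1 contains a subword of one of these relators $r$ of
length greater than $(1-3\lambda)|r|$.} A cyclic shift of a relator of $R$ or of its inverse has length 10 and is determined by its
first two letters. So $C'(1/8)$ holds. Thus every nonempty reduced word equal to 1 in $R$ contains seven consecutive letters which are
alternately $\alpha^\epsilon$ and $\beta^\epsilon$, where $\alpha$ meets $\beta$ and $\epsilon=\pm1$.

\begin{prop}\label{up}
Let $f:\mathbb N\to\mathbb N$ be such that $f(r)\ge r$ and $f^4$ is superadditive. Suppose that every accepted configuration of size
$r\ge1$ has an accepting computation of time $O(f(r)^3)$ and space $O(f(r))$. Then every word of length $n\ge1$ which equals 1 in $G$
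has a filling of area $O(f(Cn)^4)$ and radius $O(f(Cn)^3)$.
\end{prop}

{\bf Proof.} Let $V$ be such a word, and let $U$ be obtained from it by deleting the letters $s^{\pm1}$ and $t^{\pm1}$. Free insertions
turn $V$ into the word $JU$ of length $O(n^2)$, where
$$J=\prod_{i=1}^m p_iz_ip_i\iv,\qquad m\le n,\quad z_i\in\{s^{\pm1},t^{\pm1}\},$$
and $p_1,\dots,p_m$ are prefixes of $U$ of nondecreasing length. Since $U=1$ in $P$, we delete it by Lemma \ref{quad}(i).

Call the words $p_iz_ip_i\iv$ the {\em factors} of $J$. The {\em shadow} of a factor $ps^\epsilon p\iv$ is the letter $(pA)^\epsilon$, and
the shadow of $pt^\epsilon p\iv$ is $(pB)^\epsilon$. These are the images of the factors in $R\rtimes P$. So the shadows form a word equal
to 1 in $R$. Put
$$\Phi(J)=\sum_{i=1}^{m-1}\dist(p_i,p_{i+1}).$$
At the beginning $\Phi\le n$. We shall shorten $J$ repeatedly. Each time, the net effect will be to delete some factors and to invert some
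others. So no new $p_i$ ever appears, and by the triangle inequality $\Phi$ never increases.

{\em Case 1. Two adjacent shadows are mutually inverse.} By Lemma \ref{quad}(ii), the two factors can be cancelled at cost $O(n^2)$.

{\em Case 2. The shadows form a nonempty reduced word.} Then there are seven consecutive factors whose shadows are alternately
$\alpha^\epsilon$ and $\beta^\epsilon$, where $\alpha\in P/A$ meets $\beta\in P/B$. Either the second or the third of them has the shadow
$\alpha^\epsilon$. Let $j$ be its index in $J$, so that $p_{j-1}B=p_{j+1}B=\beta$ and $p_jA=\alpha$. Deleting this factor alone would lower
$\Phi$ by
$$\delta=\dist(p_{j-1},p_j)+\dist(p_j,p_{j+1})-\dist(p_{j-1},p_{j+1})\le n .$$
Lemma \ref{detour} gives a word $p=p_{j-1}b$ of length $\le2n$ and an accepted configuration $c$ such that
$$\beta=pB,\qquad \alpha=pcA,\qquad |c|\le C\delta .$$

Using Lemma \ref{quad}(ii), turn each of the seven factors into $pt^\epsilon p\iv$ or $p\,cs^\epsilon c\iv p\iv$, according to its shadow.
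The cyclic word $W(c)^\epsilon$ consists of ten blocks, alternately $t^\epsilon$ and $cs^\epsilon c\iv$. After free cancellation we see seven
of them between $p$ and $p\iv$. One use of the equality $W(c)=1$ replaces these seven by the inverse of the product of the other three. By
Lemma \ref{quad}(ii) again, the result can be turned into the product of the fourth, fifth and sixth of the original seven factors, each of
them inverted.

Thus four factors are deleted, the $j$th among them, and $\Phi$ drops by at least $\delta$. The cost is $O(n^2)$ plus the cost of deleting
$W(c)$. By Lemma \ref{disc} the latter is $O(f(|c|)^4)$, or 1 if $c=1$.

\smallskip
After at most $n$ such operations $J$ is empty. Let $c_1,c_2,\dots$ be the configurations used in Case 2. As $\Phi$ can drop by at most $n$ in
all, $\sum|c_i|\le Cn$. By superadditivity, the total cost is
$$O(n^3)+O\Bigl(\sum f(|c_i|)^4\Bigr)=O(f(Cn)^4).$$
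At every moment the word has length $O(n^2)$, apart from at most one subword on which a derivation from Lemma \ref{disc} is in progress. So
the breadth is $O(n^2+f(Cn)^3)=O(f(Cn)^3)$. $\Box$

\section{The Lower Bound}\label{lower}

\begin{prop}\label{low}
Let $c$ be a configuration. If $W(c)$ has a filling of area $N$ and radius $\rho$, then $c$ has an accepting computation of time $\le\rho$ and an
accepting computation of area $\le N$.
\end{prop}

{\bf Proof.} In the Cayley tree of $B$, give the edge from $H$ to $H\theta$ (where $\theta\in\Theta$) the {\em weight}
$|\pi(c\hat Hl_\theta\iv)|$. By (\ref{step}), a computation which starts at $c$ and has history $H$ ends at $\pi(c\hat H)$. So the weights along
the history of such a computation are the widths of its steps. Let $\psi:B\to\mathbb R$ be any function whose values at the two ends of each edge
differ by at most the weight of that edge.

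Take the Cayley graph of $P$ and add at every vertex two loops, labelled $s$ and $t$. Attach an isometry of the plane $\mathbb C$ to each edge:
\begin{itemize}
\item to the $s$-loop at a vertex $p\in cA$, the rotation through $72^\circ$ about the point $\psi(\tau(p))$;
\item to the $t$-loop at a vertex $p\in B$, the rotation through $-72^\circ$ about 0;
\item to the edge from $p$ to $p\theta$ (where $\theta\in\Theta$), the translation by that number in the interval $[-|\pi(p)|,\,|\pi(p)|]$ which is
nearest to $\psi(\tau(p))-\psi(\tau(p)\theta)$;
\item to every other edge, the identity.
\end{itemize}
An edge traversed backwards gets the inverse isometry. For a word $V$ in the generators of $G$, let $\eta(p,V)=\gamma_1\circ\gamma_2\circ\cdots$,
where $\gamma_1,\gamma_2,\dots$ are the isometries along the path which starts at $p$ and has label $V$. Freely equal words give the same isometry,
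and relators label closed paths. So if the given filling is $W(c)=\prod_{i=1}^NU_iR_i^{\pm1}U_i\iv$, and $p_i$ is the image of $U_i$ in $P$, then
\begin{equation}\label{stokes}
\eta(1,W(c))\ \text{ is a product of conjugates of }\ \eta(p_i,R_i)^{\pm1},\quad i=1,\dots,N. \tag{$\ddagger$}
\end{equation}
The isometry $\eta(1,tcsc\iv)$ is the translation by $(\zeta\iv-1)\psi(1)$, where $\zeta$ is the unit complex number with argument $72^\circ$. Since
$|\zeta\iv-1|>1$, the isometry $\eta(1,W(c))$ is a translation of length at least $|\psi(1)|$.

Now we compute the isometry given by each relator at a vertex $p$.
\begin{itemize}
\item The relator $[y,y']$ gives the identity.
\item The relator $[\theta,y]$ traverses the $\theta$-edges starting at $p$ and at $py$ in opposite directions. Here $\tau(p)=\tau(py)$, and
$|\pi(p)|$ and $|\pi(py)|$ differ by 1. So it gives a translation of length at most 1, which is the identity if $\psi$ is constant.
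\item The relator $[\theta,t]$ gives the identity. Indeed, if $p\notin B$, both $t$-loops carry the identity. If $p\in B$, they carry the same
rotation, and the $\theta$-edge carries the identity because $\pi(p)=1$.
\item The relator $[\hat\theta,s]$ gives the identity. Indeed, if $p\notin cA$, both $s$-loops carry the identity. If $p=c\hat H$, the $\theta$-edge
starts at $c\hat Hl_\theta\iv$. By the condition on $\psi$, it carries the translation by exactly $\psi(H)-\psi(H\theta)$. This translation conjugates
the rotation about $\psi(H\theta)$ to the rotation about $\psi(H)$.
\item The hub gives the identity if $p\notin cA\cap B$, since then $\eta(p,ts)$ has order 1 or 5. It also gives the identity if $p\in cA\cap B$ and
$\psi(p)=0$, since then the two rotations cancel.
\end{itemize}

First take $\psi\equiv1$. Then $\eta(1,W(c))$ is not the identity, so by (\ref{stokes}) some $p_i$ lies in $cA\cap B$. By Lemma \ref{britton},
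$p_i=\tau(p_i)$ is the history of an accepting computation of $c$. Its length is at most $|U_i|\le\rho$.

Next let $\psi(H)$ be the weighted distance in the tree from $H$ to the set $cA\cap B$, which we now know to be nonempty. By Lemma \ref{britton}, $\psi(1)$
is the area of an accepting computation of $c$. For this $\psi$ every $\eta(p_i,R_i)$ is a translation of length at most 1, and so are its conjugates. By
(\ref{stokes}), $\psi(1)\le N$. $\Box$

\section{Proof of Theorem 1.3}\label{end}

If $L$ is empty, then $T=0$ and we can take $G=F(X)$, $K(u)=u$. Otherwise $T(n_0)\ge1$ for some $n_0$. The values of $T$ are integers, and superadditivity
of $T^4$ gives $T(n+n_0)>T(n)$. Hence $T(n_0n)\ge n$ for all $n$.

Let $G$ be the group of Section \ref{pres} constructed from the $S$-machine $\sss$, and put
$$K(u)=W(ug_0)=(t\,ug_0\,s\,g_0\iv u\iv)^5 .$$
The map $K$ is injective and computable in linear time, and $|K(u)|=10(|u|+|g_0|+1)$. By Lemma \ref{disc} and Proposition \ref{low}, $K(u)=1$ in $G$ if and
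only if $ug_0$ is accepted. By part 1 of Proposition \ref{machine}, this happens if and only if $u\in L$.

By part 2 of Proposition \ref{machine}, the function $f(r)=T(Cr)$ satisfies the assumptions of Proposition \ref{up} when $C\ge n_0$ is large enough. So the Dehn
function of $G$ is $\preceq T^4$, and its smallest isodiametric function is $\preceq T^3$.

Finally, given $n\ge n_0$, choose $u\in L$ with $|u|\le n$ and $T_u=T(n)$. The word $K(u)$ equals 1 in $G$ and has length $O(n)$. By Proposition \ref{low} and
part 3 of Proposition \ref{machine}, each of its fillings has area at least $T(n)^4/C-C$ and radius at least $T(n)^3/C-C$. This gives the two opposite
inequalities. $\Box$

\end{document}
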